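\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\def\CC{{\mathbf C}}
\def\QQ{{\mathbf Q}}
\def\RR{{\mathbf R}}
\def\AAA{{\mathbf A}}
\def\cO{\mathcal{O}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frm{\mathfrak{m}}
\def\frp{\mathfrak{p}}
\def\fru{\mathfrak{u}}
\def\frv{\mathfrak{v}}
\newcommand{\llb}{[\negthinspace[}
\newcommand{\rrb}{]\negthinspace]}
\DeclareMathOperator{\lct}{lct}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[Log canonical thresholds on l.c.i. varieties]{A short proof of the
Ascending Chain Condition for log canonical thresholds on l.c.i. varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

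\begin{abstract}
We give a short proof of Shokurov's ACC Conjecture for mixed log canonical
thresholds on locally complete intersection varieties, without assuming the
smooth case. The main observation is that if a pair is not log canonical,
then certain thresholds of its successive truncations decrease strictly, for
as long as the truncations are log canonical. This lets us dispense with
generic limits and with the $\frm$-adic semicontinuity theorem.
\end{abstract}

\keywords{Log canonical threshold, Ascending Chain Condition, Connectedness
Theorem, locally complete intersection}

\maketitle

\section{Introduction}

We work over an algebraically closed field $k$ of characteristic zero. If $X$
is a log canonical variety and $\frb$ is a nonzero proper ideal sheaf on $X$,
the log canonical threshold $\lct(X,\frb)$ is the largest real number $q$ for
which the pair $(X,\frb^q)$ is log canonical. It measures the singularities of
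the subscheme defined by $\frb$: the worse they are, the smaller the threshold.

Shokurov conjectured in \cite{Sho} that in bounded dimension these numbers
satisfy the Ascending Chain Condition (ACC), meaning that no infinite sequence
of them is strictly increasing. The question is closely related to termination
of flips \cite{Birkar}. Limits of thresholds on smooth varieties were studied
by de Fernex and Musta\c{t}\u{a} \cite{dFM1} using ultrafilters, and by
Koll\'ar \cite{Kol} using generic limits and the Minimal Model Program. Ein and
Musta\c{t}\u{a} \cite{EM2} deduced the conjecture for smooth varieties, and de
Fernex and Musta\c{t}\u{a} \cite{dFM2} extended it to locally complete
intersection (l.c.i.) varieties. The three authors then removed the Minimal
Model Program from the argument in \cite{dFEM1}; see also \cite{Totaro}. The
general conjecture was proved by Hacon, McKernan and Xu \cite{HMX}, by much
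deeper methods. The purpose of this note is to give a simpler proof in the
l.c.i. case.

\begin{theorem}\label{thm1}
Fix $n\geq 1$. The numbers $\lct(X,\frb)$, where $X$ is a log canonical l.c.i.
variety of dimension at most $n$ and $(0)\neq\frb\neq\cO_X$, form a set that
satisfies the Ascending Chain Condition.
\end{theorem}

As in \cite{dFM2}, we allow a second ideal. If $(X,\fra)$ is log canonical,
the \emph{mixed log canonical threshold} $\lct_{\fra}(X,\frb)$ is the largest
$q$ for which $(X,\fra\cdot\frb^q)$ is log canonical. Theorem~\ref{thm1} is the
case $\fra=\cO_X$ of the next statement.

\begin{theorem}\label{thm2}
Fix $n\geq 1$. The numbers $\lct_{\fra}(X,\frb)$, where $X$ is an l.c.i.
variety of dimension at most $n$, the pair $(X,\fra)$ is log canonical, and
$(0)\neq\frb\neq\cO_X$, form a set that satisfies the Ascending Chain
Condition.
\end{theorem}

Here is the argument. By Inversion of Adjunction we may work at a smooth point,
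with maximal ideal $\frm$. Suppose that a sequence of thresholds increases
strictly to $c$. Given ideals $\fra$ and $\frb$, let $t_d$ be the largest
$t\geq 0$, if there is one, for which
$$(\fra+\frm^d)\cdot(\frb+\frm^d)^c\cdot\frm^t$$
is log canonical. We show that if $\fra\cdot\frb^c$ is not log canonical, then
$t_d>t_{d+1}$ whenever $t_{d+1}$ exists. Our sequence therefore provides
chains $t_1>\cdots>t_d\geq 0$ of every length. Choosing coefficients one at a
time, we find two ideals of power series for which the chain is infinite. But
a log resolution of these two ideals shows that $t_d$ is eventually constant.

The simplest earlier proof that we know of is the one in \cite{dFEM1}. We use
the same general theorems: resolution of singularities, the Connectedness
Theorem, and Inversion of Adjunction. The saving is in what is built on them.
In \cite{dFEM1} one proves an $\frm$-adic semicontinuity theorem, first for
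functions, then for ideals, and then over a power series ring. One constructs
generic limits over an extension of $k$ from a tower of subvarieties of Hilbert
schemes, and transports a divisor computing the threshold of the limit back to
the terms of the sequence. Here the semicontinuity theorem and the transport of
divisors are replaced by the inequality $t_d>t_{d+1}$, and generic limits by an
elementary compactness lemma over $\CC$. Ordinary and mixed thresholds are
treated at once, and we never need to know that $c$ is rational.

Several ingredients are borrowed. The reduction to a smooth ambient variety of
dimension at most $2n$ is that of \cite{dFM2}. Multiplying by a power of $\frm$
in order to obtain a divisor over the closed point is a device of \cite{dFEM1},
and cylinders of power series were used in \cite[\S 5]{dFM1} to reformulate the
conjecture. Lemma~\ref{split} is a consequence of the summation formula for
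multiplier ideals of Takagi \cite{Takagi} and Jow and Miller \cite{JM}, although
we prove it directly. That formula was applied to truncations in \cite{dFEM2}
and \cite{LM}, to obtain approximation results. What appears to be new is the
strict inequality in Proposition~\ref{strict}, and its use to prove the
Ascending Chain Condition.

\section{Mixed thresholds and sums of ideals}

This section recalls the facts that we use, reduces the problem to smooth
varieties, and proves a lemma on sums of ideals. Varieties are irreducible, and
their points are closed points.

Let $X$ be a normal $\QQ$-Gorenstein variety, or the spectrum of
$k\llb x_1,\ldots,x_N\rrb$. Consider a formal product
$\frc=\prod_j\frc_j^{q_j}$ of finitely many nonzero ideals on $X$, with real
exponents $q_j\geq 0$. If $Y\to X$ is proper and birational, with $Y$ regular,
and $E$ is a prime divisor on $Y$, we write $k_E$ for the coefficient of $E$ in
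$K_{Y/X}$, and we put $\ord_E(\frc)=\sum_jq_j\ord_E(\frc_j)$. The pair
$(X,\frc)$ is \emph{log canonical} if
\begin{equation}\label{lc}
\ord_E(\frc)\leq k_E+1
\end{equation}
for all such $E$. It suffices to check this for the finitely many components of
the simple normal crossing divisor on one log resolution. In particular, log
canonicity is a closed condition on the exponents. The pair is log canonical
\emph{at $x$}, that is, in a neighborhood of $x$, if and only if (\ref{lc})
holds for those components whose image contains $x$.

Over a power series ring, log resolutions exist by \cite{Temkin}, and the above
formalism is developed in \cite[\S 2]{dFM1}. It is also shown there that if $x$
is a point of a smooth variety $A$, then a log resolution over $A$ pulls back
to one over $\Spec\widehat{\cO}_{A,x}$, with the same coefficients. Hence log
canonicity at $x$ can be tested after completion.

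\begin{remark}\label{complex}
It is enough to prove Theorem~\ref{thm2} for $k=\CC$. Indeed, countably many
triples $(X,\fra,\frb)$, together with log resolutions, are defined over a
countable algebraically closed subfield of $k$. This subfield embeds in $\CC$,
and extensions of algebraically closed fields affect neither the hypotheses nor
the thresholds. From now on we assume that $k=\CC$.
\end{remark}

Besides resolution of singularities, we quote two theorems.

\smallskip\noindent
\textbf{Inversion of Adjunction} (\cite[Corollary~3.2]{EM1}, applied to a
point). \emph{Let $X$ be a normal l.c.i. closed subvariety of codimension $e$
in a smooth variety $A$, with ideal $\frp$. Let $\fra,\frb$ be nonzero ideals
on $X$, and let $\fra_1,\frb_1$ be their preimages in $\cO_A$. For $x\in X$ and
$q\geq 0$, the pair $(X,\fra\cdot\frb^q)$ is log canonical at $x$ if and only
if $(A,\frp^e\cdot\fra_1\cdot\frb_1^q)$ is.} When $e=0$, we read $\frp^e$ as
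$\cO_A$.

\smallskip\noindent
\textbf{Connectedness Theorem} (Shokurov and Koll\'ar, see
\cite[Theorem~5.48]{KM}). \emph{Let $\pi\colon Y\to A$ be a proper birational
morphism of smooth varieties. Let $D$ be a $\QQ$-divisor on $Y$ with simple
normal crossing support, such that $\pi_*D$ is effective and $-(K_Y+D)$ is
$\pi$-nef. Then the union of the components of $D$ with coefficient at least
$1$ is connected in a neighborhood of every fiber of $\pi$.}

\smallskip
We begin with the reduction to smooth varieties, following the argument of
\cite{dFM2}. We also arrange that the number of generators is bounded.

\begin{proposition}\label{reduction}
Let $\gamma=\lct_{\fra}(X,\frb)$ be as in Theorem~\ref{thm2}. There are a
smooth affine variety $A$ of dimension $N$, with $1\leq N\leq 2n$, a point
$x\in A$, and nonzero ideals $\fra',\frb'$ on $A$, each generated by $N+1$
functions, such that for $q\geq 0$
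$$(A,\fra'\cdot\frb'^{\,q})\ \text{is log canonical at $x$}
\quad\Longleftrightarrow\quad q\leq\gamma.$$
\end{proposition}

\begin{proof}
On a log resolution of $\fra\cdot\frb$ there is a divisor $E$ with
$\ord_E(\frb)>0$ and $\ord_E(\fra\cdot\frb^{\gamma})=k_E+1$. Choose $x$ in the
image of $E$. Then $(X,\fra\cdot\frb^q)$ is log canonical at $x$ exactly when
$q\leq\gamma$. After shrinking $X$ around $x$, embed it as a closed subvariety
of a smooth affine variety $A$ of dimension $N=\dim T_xX\geq 1$. With the above
notation, Inversion of Adjunction gives the required equivalence for
$\fra'=\frp^e\cdot\fra_1$ and $\frb'=\frb_1$.

In particular, $(A,\frp^e)$ is log canonical at $x$. Since $T_xX=T_xA$, the
ideal $\frp$ vanishes to order at least $2$ at $x$. Applying (\ref{lc}) to the
blow-up of $x$, we get $2e\leq N=\dim X+e$. Hence $e\leq\dim X$ and $N\leq 2n$.

Finally, let $Y\to A$ be a log resolution of $\fra'\cdot\frb'$. A finite set of
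generators of $\fra'$ generates the line bundle $\fra'\cdot\cO_Y$. As
$\dim Y=N$, so do $N+1$ general linear combinations of them. Replacing $\fra'$
by the ideal of these $N+1$ functions does not change the inequalities
(\ref{lc}) on $Y$. We do the same for $\frb'$.
\end{proof}

The following lemma says that, locally, the exponent of a sum of two ideals can
be shared between the summands.

\begin{lemma}\label{split}
Let $x$ be a point of a smooth variety $A$, let $\frc$ be a formal product as
above, and let $\fru,\frv$ be nonzero ideals on $A$. If
$(A,\frc\cdot(\fru+\frv)^s)$ is log canonical at $x$, where $s>0$, then there
is $\mu\in[0,s]$ such that $(A,\frc\cdot\fru^{s-\mu}\cdot\frv^{\mu})$ is log
canonical at $x$.
\end{lemma}

\begin{proof}
Let $\pi\colon Y\to A$ be a common log resolution of $\fru$, $\frv$,
$\fru+\frv$ and the factors of $\frc$. After shrinking $A$ around $x$, we may
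assume that every component of the associated simple normal crossing divisor
meets $\pi^{-1}(x)$. Put $G=\sum_E\ord_E(\frc)E$ on $Y$, and write
$$(\fru+\frv)\cO_Y=\cO_Y(-F),\quad \fru\cO_Y=\cO_Y(-F-U),\quad
\frv\cO_Y=\cO_Y(-F-V).$$
The divisors $U$ and $V$ are effective. Their supports are disjoint, because
$\cO_Y(-U)+\cO_Y(-V)=\cO_Y$. By hypothesis, $\Delta=G+sF-K_{Y/A}$ has all
coefficients at most $1$. We need $\mu\in[0,s]$ such that the same is true of
$\Delta+(s-\mu)U+\mu V$.

This is a closed condition on $\mu$, $s$ and the exponents of $\frc$, and $\mu$
is bounded. By passing to a limit, we may therefore replace $s$ and the
positive exponents of $\frc$ by slightly smaller rational numbers. Then
$\Delta$ is a $\QQ$-divisor with all coefficients less than $1$.

Let $\lambda_0$ be the largest number for which $\Delta+\lambda_0U$ has all
coefficients at most $1$, with $\lambda_0=\infty$ if $U=0$. Define $\mu_0$ in
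the same way using $V$. Both lie in $\QQ_{>0}\cup\{\infty\}$. Suppose that
$\lambda_0+\mu_0\leq s$, and put $D=\Delta+\lambda_0U+\mu_0V$. Then
$$K_{Y/A}+D=G+\lambda_0(F+U)+\mu_0(F+V)+(s-\lambda_0-\mu_0)F$$
is a nonnegative combination of divisors cut out by ideals on $A$. Hence
$\pi_*D$ is effective and $-(K_Y+D)$ is $\pi$-nef. Every component of $D$ with
coefficient at least $1$ lies in $U$ or in $V$, and each of $U$ and $V$
contains such a component. These components meet $\pi^{-1}(x)$, while $U$ and
$V$ are disjoint. This contradicts the Connectedness Theorem.

Thus $\lambda_0+\mu_0>s$. The number $\mu=\min\{s,\mu_0\}$ satisfies
$\mu\leq\mu_0$ and $s-\mu\leq\lambda_0$. Since $U$ and $V$ have no common
component, it has the required property.
\end{proof}

\section{Truncations and the Ascending Chain Condition}

Fix an integer $N\geq 1$ and a real number $c>0$. Let
$R=\CC\llb x_1,\ldots,x_N\rrb$, with maximal ideal $\frm$, and let $W=\Spec R$.
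For arbitrary ideals $\fra,\frb\subseteq R$ and every integer $d\geq 1$, we put
$$t_d=t_d(\fra,\frb)=\max\bigl\{t\geq 0\mid
\bigl(W,(\fra+\frm^d)\cdot(\frb+\frm^d)^c\cdot\frm^t\bigr)
\text{ is log canonical}\bigr\},$$
with $t_d=-\infty$ if there is no such $t$. We use the same notation for ideals
on a smooth $N$-dimensional variety $A$ with a chosen point $x$, by identifying
$\widehat{\cO}_{A,x}$ with $R$. In that case $\frm$ also denotes the ideal of
$x$, and $t_d$ can be computed on $A$, at $x$.

The next proposition is the main step of the proof.

\begin{proposition}\label{strict}
Let $\fra,\frb$ be nonzero ideals on $A$ such that $(A,\fra\cdot\frb^c)$ is not
log canonical at $x$. If $t_{d+1}\geq 0$, then $t_d>t_{d+1}$.
\end{proposition}

\begin{proof}
Let $t=t_{d+1}$. We apply Lemma~\ref{split} first to $\fra+\frm^{d+1}$ and then
to $\frb+\frm^{d+1}$. This gives $\lambda\in[0,1]$ and $\mu\in[0,c]$ such that
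$$\frc=\bigl(\fra^{1-\lambda}\cdot\frm^{(d+1)\lambda}\bigr)\cdot
\bigl(\frb^{c-\mu}\cdot\frm^{(d+1)\mu}\bigr)\cdot\frm^t$$
defines a pair that is log canonical at $x$. Since $\fra\cdot\frb^c$ does not,
we have $\lambda+\mu>0$. The minimum of two numbers is at most any weighted
average of them, so for every divisor $E$ over $A$ we have
\begin{align*}
\ord_E(\fra+\frm^d)&\leq(1-\lambda)\ord_E(\fra)+\lambda d\ord_E(\frm),\\
c\ord_E(\frb+\frm^d)&\leq(c-\mu)\ord_E(\frb)+\mu d\ord_E(\frm).
\end{align*}
Adding these inequalities, we obtain
$$\ord_E\bigl((\fra+\frm^d)\cdot(\frb+\frm^d)^c\cdot
\frm^{t+\lambda+\mu}\bigr)\leq\ord_E(\frc).$$
Therefore $t_d\geq t+\lambda+\mu>t$.
\end{proof}

On the other hand, such a descent cannot go on forever, even for ideals of
power series.

\begin{lemma}\label{constant}
If $\fra,\frb\subseteq R$ are ideals with $t_d\geq 0$ for all $d$, then the
sequence $(t_d)_d$ is eventually constant.
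\end{lemma}

\begin{proof}
Both ideals are nonzero, since otherwise the blow-up of the closed point would
give $d\cdot\min\{1,c\}\leq N$ for all $d$. Put
$\alpha(E)=k_E+1-\ord_E(\fra\cdot\frb^c)$. If $E$ lies over the closed point
and $d\geq\ord_E(\fra\cdot\frb)$, then adding $\frm^d$ to $\fra$ and $\frb$
does not change their orders along $E$. Hence for each such $E$ we have
\begin{equation}\label{large}
\alpha(E)\geq t_d\cdot\ord_E(\frm)\geq 0\quad\text{for all }d\gg 0.
\end{equation}

It follows by a standard argument that $(W,\fra\cdot\frb^c)$ is log canonical.
Indeed, on a log resolution of $\fra\cdot\frb\cdot\frm$, a component $E$ that
does not lie over the closed point meets a component $F_0$ that does. Blow up a
component of $E\cap F_0$, then the intersection of the new exceptional divisor
with the proper transform of $E$, and so on. We get divisors $F_j$ over the
closed point with $\alpha(F_j)=\alpha(F_0)+j\alpha(E)$. These numbers are all
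nonnegative, so $\alpha(E)\geq 0$.

Let $\tau$ be the largest number for which
$(W,\fra\cdot\frb^c\cdot\frm^{\tau})$ is log canonical. Enlarging the ideals
preserves log canonicity, so $t_d\geq\tau$ for all $d$. On the log resolution
there is a divisor $E$ with $\ord_E(\frm)>0$ and
$\alpha(E)=\tau\cdot\ord_E(\frm)$. For this divisor, (\ref{large}) gives
$t_d\leq\tau$ for all $d\gg 0$.
\end{proof}

To combine these two statements, we need two standard facts about families. Let
$P=R^{2N+2}$ and $P_d=(R/\frm^d)^{2N+2}$, so that $P_d$ is a finite-dimensional
affine space. A point $\xi=(f_0,\ldots,f_N,g_0,\ldots,g_N)$ of $P$ determines
the ideals $\fra=(f_0,\ldots,f_N)$ and $\frb=(g_0,\ldots,g_N)$, the numbers
$t_d(\xi)=t_d(\fra,\frb)$, and the closed sets
$$Q_d(\xi)=\bigl\{(q,t)\in\RR_{\geq 0}^2\mid
\bigl(W,(\fra+\frm^d)\cdot(\frb+\frm^d)^q\cdot\frm^t\bigr)
\text{ is log canonical}\bigr\}.$$
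The set $Q_d(\xi)$ depends only on the image of $\xi$ in $P_d$, and it
determines $t_d(\xi)$.

\begin{lemma}\label{family}
For every $d$, there is a finite partition of $P_d$ into locally closed
subsets, on each of which $Q_d$ is constant.
\end{lemma}

\begin{proof}
By Noetherian induction, it is enough to show that $Q_d$ is constant on a dense
open subset of any smooth locally closed subvariety $T\subseteq P_d$. Represent
the elements of $R/\frm^d$ by polynomials of degree less than $d$. The ideals
$\fra+\frm^d$, $\frb+\frm^d$ and $\frm$ then come from three ideals on
$T\times\AAA^N$, all trivial away from $T\times\{0\}$. Take a log resolution
$Y\to T\times\AAA^N$ of their product that is an isomorphism away from
$T\times\{0\}$, with simple normal crossing divisor $\sum_iE_i$. By generic
smoothness, after shrinking $T$ we may assume that $Y$ and all nonempty
intersections of the $E_i$ are smooth and surjective over $T$. For every
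$u\in T$, the map $Y_u\to\AAA^N$ is then a log resolution of the corresponding
ideals, and $K_{Y_u/\AAA^N}$ is the restriction of $K_{Y/T\times\AAA^N}$. Thus
the inequalities (\ref{lc}) on $Y_u$ do not depend on $u$.
\end{proof}

A \emph{cylinder} in $P$ is the inverse image of a constructible subset of some
$P_d$. The following compactness property is familiar from motivic integration;
compare \cite[\S 5]{dFM1}.

\begin{lemma}\label{compact}
A decreasing sequence $S_1\supseteq S_2\supseteq\cdots$ of nonempty cylinders
in $P$ has nonempty intersection.
\end{lemma}

\begin{proof}
By listing coefficients in order of increasing degree, we view the points of
$P$ as sequences $(z_1,z_2,\ldots)$ of complex numbers. Suppose that
$z_1,\ldots,z_j$ have been chosen, for some $j\geq 0$, so that every $S_d$
contains a point beginning with them. Let $C_d\subseteq\CC$ be the set of
$(j+1)$-st coordinates of such points of $S_d$. The sets $C_d$ are nonempty and
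decreasing. By Chevalley's theorem they are constructible, hence finite or
cofinite. If one of them is finite, the sequence stabilizes; otherwise their
intersection has countable complement in $\CC$. In both cases we can choose
$z_{j+1}\in\bigcap_dC_d$ and continue. The resulting point lies in every $S_d$,
because membership in $S_d$ depends on finitely many coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Suppose that $c_1<c_2<\cdots$ belong to the set in the theorem. Let
$(A_i,x_i,\fra_i,\frb_i)$ be the data attached to $c_i$ by
Proposition~\ref{reduction}. After passing to a subsequence, we may assume that
all the $A_i$ have the same dimension $N$. Since $c_i$ is finite, $\frb_i$
vanishes at $x_i$, and blowing up $x_i$ shows that $c_i\leq N$. We apply the
results of this section with $c=\lim_ic_i>0$. As $c>c_i$, the pair
$(A_i,\fra_i\cdot\frb_i^c)$ is not log canonical at $x_i$. After identifying
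$\widehat{\cO}_{A_i,x_i}$ with $R$, the generators of $\fra_i$ and $\frb_i$
give a point $\xi_i\in P$.

Consider the decreasing sequence of sets
$$S_d=\{\xi\in P\mid t_1(\xi)>t_2(\xi)>\cdots>t_d(\xi)\geq 0\}.$$
They are cylinders by Lemma~\ref{family}, and we claim that they are nonempty.
Fix $d$. By the same lemma, $Q_d(\xi_i)$ is one and the same set for infinitely
many $i$. This set is closed and contains $(c_i,0)$ for all these $i$, so it
contains $(c,0)$. For any such $i$ we thus have $t_d(\xi_i)\geq 0$, and
repeated use of Proposition~\ref{strict} gives $\xi_i\in S_d$.

By Lemma~\ref{compact}, some $\xi\in P$ lies in all the $S_d$. The sequence
$(t_d(\xi))_d$ is then nonnegative and strictly decreasing, which contradicts
Lemma~\ref{constant}.
\end{proof}

\end{document}
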